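# A short proof of the codimension one stability of the catenoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donninger, Krieger, Szeftel and Wong proved that the catenoid is stable, up to codimension one, as a timelike minimal hypersurface of $\mathbb R^{1+3}$, under perturbations with rotational and reflection symmetry. We give a short, self-contained proof. After a Darboux transformation, the even part of a linear wave obeys the same differential inequality as the odd part, and one explicit barrier bounds both. The proof does not need the reflection symmetry, and it gives the decay rate of free waves in two space dimensions.

## 1. Introduction

### The problem and the theorem

Let $\rho=\sqrt{1+y^2}$. In cylindrical coordinates, a rotationally symmetric normal graph over the catenoid is
$$(r,z)=\big(\rho+\phi/\rho,\ \sinh^{-1}y-y\phi/\rho\big),\qquad \phi=\phi(t,y).$$
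Its area density in $\mathbb R^{1+3}$ is $\rho(1+n)\sqrt K$, where $n=\phi/\rho^2$ and $K=(1-n)^2(1-\phi_t^2)+\phi_y^2$. The Euler–Lagrange equation is
$$(1-n^2)\big[(1-n)^2\phi_{tt}-\phi_{yy}+N\big]=\ell K+(1+n)q,\tag{1}$$
where
$$N=\phi_t^2\phi_{yy}-2\phi_t\phi_y\phi_{ty}+\phi_y^2\phi_{tt},\qquad \ell=\frac{y\phi_y+2n}{\rho^2},\qquad q=\frac{\phi_y^2-2yn\phi_y(1-\phi_t^2)}{\rho^2}.$$
When expanded, (1) is term by term the equation of [DKSW, §2.1].

Put $\psi=\rho^{1/2}\phi$ (called $\tilde\phi$ in [DKSW]) and $Z=(\psi,\psi_t,\psi_y)$. The linearization of (1) is $\psi_{tt}+\mathcal L\psi=0$, with
$$\mathcal L=-\partial_y^2-U,\qquad U=\frac{6+y^2}{4\rho^4}=\frac1{4\rho^2}+\frac5{4\rho^4}.$$
Since $U$ is positive and tends to zero, $\mathcal L$ has a ground state $g$, with $\mathcal Lg=-k^2g$, $k>0$ and $\|g\|_2=1$. It is even and positive, and it decays exponentially with all its derivatives. This is the unstable mode. For $f=(f_0,f_1)$ set
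$$\|f\|=\|\rho^2f_0\|_{H^{16}(\mathbb R)}+\|\rho^2f_1\|_{H^{15}(\mathbb R)}.$$

**Theorem.** *There are $\delta_0,\varepsilon_1,C>0$ such that for every $f$ with $\|f\|\le\delta_0$ there is a number $a(f)$ with the following properties.*

**(a)** *The solution of (1) with $(\psi,\psi_t)|_{t=0}=(f_0+a(f)g,\ f_1)$ exists for all $t\ge0$, and*
$$|\phi(t,y)|\le \frac{C\|f\|}{(1+t+|y|)^{1/2}\,(1+|t-|y||)^{1/2}}.$$

**(b)** *If also $\|\tilde f\|\le\delta_0$, then $|a(f)-a(\tilde f)|\le C\|f-\tilde f\|_{H^1\times L^2}$.*

**(c)** *The number $a(f)$ is the only $a$ for which the solution with data $(f_0+ag,f_1)$ exists for all $t\ge0$ and satisfies $|Z|+|Z_y|\le\varepsilon_1$ everywhere.*

### Previous results

The stability of hyperplanes is due to Brendle [B] and Lindblad [L]. Krieger and Lindblad [KL] began the study of the catenoid.

The main theorem of Donninger, Krieger, Szeftel and Wong [DKSW, §2.4] concerns **even** data that are small in the norm
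$$\|f\|_{X_0}=\sum_{j=0,1}\ \sum_{i\le N_0-j}\|\rho^{N_0-j}\partial_y^if_j\|_{L^1\cap L^2},\qquad N_0\text{ sufficiently large}.$$
It provides a number $a$, Lipschitz in $f\in X_0$, for which the solution is global and $|\phi|\lesssim(1+t)^{-1/2}$. Since $\|f\|\lesssim\|f\|_{X_0}$ for $N_0\ge16$, our theorem contains theirs.

To my knowledge, theirs is the only previous proof. It rests on the memoir of Donninger and Krieger [DK], which develops dispersive estimates, local energy decay and a vector field method for the distorted Fourier transform. Stability without any symmetry is known for catenoids of dimension at least five (Lührmann, Oh and Shahshahani [LOS]), three (Oh and Shahshahani [OS]) and four (Tang [T]). Those works do not cover the two-dimensional catenoid considered here.

### What is new

The main contribution is the proof. It uses no estimate from [DKSW] or [DK]. It needs no distorted Fourier transform, local energy decay, commutation with weighted vector fields, parametrix or frequency decomposition. There is one bootstrap norm, a weighted supremum.

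The linear theory is replaced by two observations.

1. The Darboux transformation that removes $g$ sends even functions to odd ones. It replaces $U$ by a potential whose absolute value is at most $U$ (Lemma 2).
2. Odd solutions of $|w_{tt}-w_{yy}|\le U|w|+\text{source}$ obey a comparison principle. The Jacobi field of vertical translations gives an explicit barrier (Lemmas 4 and 5).

The statement is also stronger: it has no parity assumption, a finer decay bound, Lipschitz dependence in the energy norm, and uniqueness of $a$. The removal of the parity assumption was anticipated in [DKSW, §2.1]. As noted in [OS], that assumption avoids a zero-energy resonance. Here the resonant function is what builds the barrier. Rotational symmetry is still assumed.

Several ingredients are known.

- Darboux transformations were used for soliton stability in [KMM], and for local energy decay on the three-dimensional catenoid in [OS].
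- Weighted supremum estimates based on a positive propagator go back to John [J].
- Pairing a decay estimate that loses derivatives with a high-order energy bound is the scheme of [S, KP].
- The null structure of $N$ was exploited in [L, DKSW].
- We choose $a$ by topological shooting, as in [DKSW], and prove (b) by the Lyapunov–Perron argument.

**Notation.** We write $\partial_\pm=\partial_t\pm\partial_y$ and $\Box=\partial_+\partial_-$. The bracket $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(dy)$. Implicit constants are absolute unless indicated. In particular, they do not depend on the time interval.

## 2. Preliminaries

### The nonlinearity

Let $P=y\psi_t+\rho\psi_y$ and $V=(Z,P)$. Fix a small $c_0>0$. A *coefficient* is a function $c(y,Z)$ that is bounded, with all its derivatives, on $\mathbb R\times\{|Z|\le c_0\}$.

**Lemma 1.** *For $|Z|\le c_0$, equation (1) is equivalent to*
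$$\psi_{tt}+\mathcal L\psi=G,\qquad G=A\psi_{ty}+B\psi_{yy}+S,\tag{2}$$
*where, with $c$ denoting coefficients:*

1. *$A$ and $B$ are finite sums of terms $\rho^{-1}c\,Z_i$, and $S$ is a finite sum of terms $\rho^{-1}c\,Z_iZ_j$.*
2. *$G$ is also a finite sum of terms $\rho^{-2}c\,V_iV_j$ and $\rho^{-2}c\,V_i\,\partial_yV_j$.*

*Proof.* Let $Q=\phi_t^2-\phi_y^2$. Then $N=\phi_y^2\Box\phi+Q\phi_{yy}-\phi_yQ_y$, so (1) becomes
$$\begin{aligned}\big((1-n)^2+\phi_y^2\big)(\Box\phi-\ell)={}&\big[\phi_yQ_y-Q\phi_{yy}\big]\\&+(2n-n^2)\phi_{yy}+\ell\Big(\frac{n^2K}{1-n^2}-(1-n)^2\phi_t^2\Big)+\frac q{1-n}.\end{aligned}$$
We have $\rho^{1/2}(\Box\phi-\ell)=\psi_{tt}+\mathcal L\psi$, and $((1-n)^2+\phi_y^2)^{-1}$ is a coefficient.

The quantities $\rho^{1/2}\phi_t$, $\rho^{1/2}\phi_y$, $\rho^{3/2}\ell$ and $\rho^{5/2}n$ are linear forms in $Z$ with coefficients $c(y)$. So every term on the second line is at least quadratic and carries a factor $\rho^{-5/2}$. Its contribution to $G$ has both required forms.

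The square bracket is cubic and carries a factor $\rho^{-3/2}$, which proves part 1. For part 2, put $\omega=y/\rho$ and note that
$$Q=(\omega\phi_t-\phi_y)(\omega\phi_t+\phi_y)+\rho^{-2}\phi_t^2,\qquad \omega\phi_t+\phi_y=\rho^{-3/2}\big(P-\tfrac12\omega\psi\big).$$
Thus $Q$ is a sum of terms $\rho^{-2}c(y)Z_iV_j$. Insert this in the square bracket and absorb one factor of $Z$ into the coefficient. ∎

### Local solutions

Take $c_0$ so small that $|B|\le\frac12$. Then (2) is a first-order hyperbolic system for $Z$ with symmetrizer $\operatorname{diag}(1,1,1+B)$. We use the following standard facts ([K]; [Ta, Ch. 16]).

- If $Z(0)\in H^{15}$ and $\sup|Z(0)|<c_0$, there is a unique maximal solution $Z\in C([0,T^*);H^{15})\cap C^1([0,T^*);H^{14})$ with $\sup_y|Z|<c_0$.
- For $T<T^*$, solutions with nearby data exist on $[0,T]$ and depend continuously on the data.
- If $|Z|+|Z_y|\le c_0/2$ on $[0,T^*)\times\mathbb R$, then $T^*=\infty$.

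"Solution" always refers to this class.

Spatial decay persists. If $\rho^2Z(0)\in H^2$ and $T<T^*$, then
$$\sup_{[0,T]\times\mathbb R}\rho^2(|Z|+|Z_y|)<\infty.\tag{3}$$
Indeed, $\rho^2(1+\nu\rho^2)^{-1}Z$ solves a linear symmetrizable system whose coefficients are bounded in $C^2$, uniformly in $\nu\in(0,1]$. Apply the $H^2$ energy inequality and let $\nu\to0$.

### The operator $\mathcal L$

Vertical translations of the catenoid give the odd function
$$\eta=y\rho^{-1/2},\qquad \mathcal L\eta=0.$$
For $p\in C_c^\infty$ with $p(0)=0$ we have $\int(p_y^2-Up^2)=\int\eta^2\,((p/\eta)_y)^2\ge0$. By density, the quadratic form of $\mathcal L$ is nonnegative on the hyperplane $\{p(0)=0\}$ of $H^1$. It is therefore not negative definite on any two-dimensional space, so it is nonnegative on $g^\perp$. Hence
$$\int(p_y^2-Up^2)\,dy\ge-k^2\langle p,g\rangle^2\qquad(p\in H^1).\tag{4}$$

**Lemma 2.** *Let $m=-g'/g$ and $D=\partial_y+m$. Then $m$ is odd, increasing and bounded, and*
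$$D\mathcal L=(-\partial_y^2-U_1)D,\qquad\text{where } U_1=U-2m' \text{ satisfies } |U_1|\le U.$$

*Proof.* The eigenvalue equation gives $m'=m^2+U-k^2$. Hence $D^*D=\mathcal L+k^2$ and $DD^*=-\partial_y^2-U_1+k^2$, which proves the identity.

The function $m'g^2=(g')^2+(U-k^2)g^2$ vanishes at infinity and has derivative $U'g^2$. Since $U'<0$ on $(0,\infty)$,
$$m'(y)g(y)^2=\int_y^\infty|U'|g^2>0\qquad(y\ge0).$$
So $m>0$ on $(0,\infty)$, and $g$ decreases there. The integral is therefore at most $U(y)g(y)^2$. Thus $0<m'\le U$, which gives $|U_1|\le U$ and $m^2\le k^2$. ∎

## 3. The linear estimate

### Weights and ray integrals

For $t\ge0$ let $\tau_\pm=1+\big|t\pm|y|\big|$. The weights for the solution and for the source are
$$W=\Big(\frac{\rho}{\tau_-\tau_+}\Big)^{1/2},\qquad Y=\rho^{-2}W^2\tau_+^{1/4}=\frac1{\rho\,\tau_-\tau_+^{3/4}}.$$
We also use $W_0=\rho\,\tau_+^{-1}\tau_-^{-2/3}$. From $\max(\rho,\tau_-)\le\tau_+\le\tau_-+2\rho\le3\rho\tau_-$ we get
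$$W_0\le W,\qquad \tau_-^{-1}\lesssim W\le1,\qquad \tau_+^{-3/2}\le\rho^{-1/2}\tau_+^{-1}\le W/\rho\lesssim\tau_+^{-1}.\tag{5}$$
At fixed $t$, each of $\rho,\tau_\pm$ changes by a factor of at most $1+|y-z|$ between $y$ and $z$. In particular,
$$W(t,z)\le(1+|y-z|)^{3/2}\,W(t,y).\tag{6}$$

On the quadrant $t,y\ge0$, define the integrals along the incoming and outgoing light rays that end at $(t,y)$:
$$I_-H=\int_0^tH(t',y+t-t')\,dt',\qquad I_+H=\int_{(t-y)_+}^tH(t',y-t+t')\,dt'.$$
These operators and $\mathcal T=I_+I_-$ preserve positivity. For $p\in C^1$,
$$p(t,y)=p(0,t+y)+I_-\partial_-p=p\big((t-y)_+,(y-t)_+\big)+I_+\partial_+p.\tag{7}$$

**Lemma 3.** *On the quadrant,*
$$I_-Y\lesssim\tau_+^{-5/3},\qquad I_-(\rho^{-2}W)\lesssim\rho^{-1/2}\tau_+^{-1},\qquad I_+(\rho^{-2}W+Y)\lesssim\tau_-^{-1},\qquad I_+(\tau_+^{-5/3})\lesssim W_0.$$

*Proof.* On an incoming ray, $\tau_+$ is constant and the space variable runs over $[y,t+y]$. Since $\max(\rho,\tau_-)\ge\tau_+/3$,
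$$Y\lesssim\tau_+^{-7/4}(\rho^{-1}+\tau_-^{-1}),\qquad \rho^{-2}W\lesssim\tau_+^{-1}\rho^{-3/2}+\tau_+^{-2}\tau_-^{-1/2}.$$
The integrals are $O(\tau_+^{-7/4}\log(1+\tau_+))$ and $O(\tau_+^{-1}\rho^{-1/2}+\tau_+^{-3/2})$. This gives the first two bounds.

On an outgoing ray, $\tau_-$ is constant, and $\rho^{-2}W+Y\le2\rho^{-3/2}\tau_-^{-1}$. This gives the third. Finally,
$$I_+(\tau_+^{-5/3})=\tfrac34(\tau_-^{-2/3}-\tau_+^{-2/3})\le\tau_-^{-2/3}(1-\tau_-/\tau_+)\le2W_0.\qquad∎$$

### The barrier

**Lemma 4.** *There is a function $\Phi$ on the quadrant with $0\le\Phi\lesssim W$ and $\mathcal T(U\Phi+UW_0)\le\Phi$.*

*Proof.* We build a supersolution in each of a sequence of cones and add them. Let $\alpha=\frac1{12}$ and $\lambda\in\{2^{12},2^{13},\dots\}$. On $\Omega_\lambda=\{t\ge0,\ 0<y\le t+\lambda\}$ put
$$\sigma=(t+2\lambda)^2-y^2,\qquad s=\frac y\sigma=\frac12\Big(\frac1{t-y+2\lambda}-\frac1{t+y+2\lambda}\Big).$$
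There $0<s\le2^{-12}$ and $\sigma\ge\frac12\tau_-\tau_+$. With $\theta_\gamma=\sigma^{-1/2}s^\gamma$, define
$$\Phi_\lambda=\eta\,(\theta_0-\theta_\alpha)=(y/\rho)^{1/2}\big(s^{1/2}-s^{1/2+\alpha}\big)\quad\text{on }\Omega_\lambda,$$
and $\Phi_\lambda=0$ elsewhere. Then $0\le\Phi_\lambda\le\sqrt2\,W$. Both $y/\rho$ and $s$ increase along outgoing rays, and $s^{1/2}-s^{1/2+\alpha}$ is increasing for $s\le2^{-12}$. Hence $\partial_+\Phi_\lambda\ge0$ on $\Omega_\lambda$.

Since $\mathcal L\eta=0$ and $2\eta'/\eta=(1+\rho^{-2})/y$,
$$(\Box-U)(\eta\theta)=\eta\Big(\Box\theta-(1+\rho^{-2})\frac{\theta_y}y\Big).$$
Direct differentiation gives
$$\Box\theta_\gamma=\Big(\frac{\gamma-\gamma^2}{y^2}+\frac{1+2\gamma}\sigma\Big)\theta_\gamma,\qquad \frac{\partial_y\theta_\gamma}y=\Big(\frac\gamma{y^2}+\frac{1+2\gamma}\sigma\Big)\theta_\gamma.$$
Now use $\rho^{-2}\sigma^{-1}\le s/y^2$ and $s\le\frac12\alpha^2s^\alpha$. On $\Omega_\lambda$ we obtain
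$$(\Box-U)\Phi_\lambda\ \ge\ \eta\theta_0\Big(\frac{\alpha^2s^\alpha}{y^2}-\frac1{\rho^2\sigma}\Big)\ \ge\ \frac{\alpha^2\eta\theta_\alpha}{2y^2}\ \ge\ H_\lambda:=\frac{\alpha^2}{2\rho^2}\Big(\frac\rho\sigma\Big)^{1/2+\alpha}.$$
Set $H_\lambda=0$ outside $\Omega_\lambda$.

Fix a point of $\Omega_\lambda$ and integrate this inequality along the part of its incoming ray that lies in $\Omega_\lambda$. Since $\partial_+\Phi_\lambda\ge0$ at the starting point, we get $\partial_+\Phi_\lambda\ge I_-(U\Phi_\lambda+H_\lambda)$. Integrating along outgoing rays then gives
$$\Phi_\lambda\ge\mathcal T(U\Phi_\lambda+H_\lambda).\tag{8}$$
Outside $\Omega_\lambda$ both sides vanish, so (8) holds on the whole quadrant.

Given $(t,y)$ with $y>0$, take the least $\lambda$ with $(t,y)\in\Omega_\lambda$. Then $\lambda\lesssim\tau_-$ and $\sigma\lesssim\tau_-\tau_+$. As $\frac12+2\alpha=\frac23$,
$$\lambda^{-\alpha}H_\lambda\gtrsim\rho^{-2}(\rho/\tau_+)^{1/2+\alpha}\,\tau_-^{-2/3}\gtrsim UW_0.$$
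So $\Phi=C\sum_\lambda\lambda^{-\alpha}\Phi_\lambda$ has the required properties if $C$ is large. ∎

**Lemma 5.** *Let $w\in C^2([0,T]\times[0,\infty))$ satisfy $w(t,0)=0$ and*
$$|\Box w|\le U|w|+Y,\qquad |w|+|\partial_+w|\le\rho^{-2}\ \text{ at }t=0.$$
*Then $|w|\lesssim W$.*

*Proof.* By (7) and Lemma 3, $|\partial_+w|\le I_-(U|w|)+C\tau_+^{-5/3}$. At the foot of the outgoing ray, $w$ vanishes if $y\le t$. If $y>t$, it is $O(\tau_-^{-2})=O(W_0)$ there. Using (7) and Lemma 3 again,
$$|w|\le\mathcal T(U|w|)+C'W_0.$$
By Lemma 4, $\bar w=C'(W_0+\Phi)$ satisfies the reverse inequality. So $e=(|w|-\bar w)_+$ satisfies $e\le\mathcal T(Ue)$.

The rays defining $\mathcal T$ at a point of the compact set $\{t\le T,\ t+y\le R\}$ stay in that set. Iterating there, with $U\le\frac32$, gives $e\le(\frac32t^2)^j\sup|w|/(2j)!$ for every $j$, the supremum being over that set. Thus $e=0$, and $|w|\le\bar w\lesssim W$. ∎

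### Decay on the whole line

The unstable component of $\psi$ is $b(t)=\langle\psi_t+k\psi,g\rangle$.

**Proposition 6.** *Let $\psi\in C^3([0,T]\times\mathbb R)$, with $Z$ bounded, and put $G=\psi_{tt}+\mathcal L\psi$. Suppose that, for some $\mu>0$,*
$$|Z|+|Z_y|\le\mu\rho^{-2}\ \text{ at }t=0,\qquad |G|+|G_y|\le\mu Y,\qquad |b|\le\frac\mu{1+t}.$$
*Then $|V|+|V_y|\le C_0\,\mu W$, where $C_0$ is an absolute constant.*

*Proof.* Assume $\mu=1$.

*Step 1: $|\psi|\lesssim W$.* Split $\psi=\psi_o+\psi_e$ and $G=G_o+G_e$ into odd and even parts in $y$. Both $\psi_o$ and $w=D\psi_e$ are odd, and by Lemma 2
$$\Box\psi_o=U\psi_o+G_o,\qquad \Box w=U_1w+DG_e,\qquad |U_1|\le U.$$
Lemma 5 gives $|\psi_o|+|w|\lesssim W$.

Since $w=g\,\partial_y(\psi_e/g)$, there is a function $\kappa(t)$ with
$$\psi_e=\kappa(t)g+\zeta,\qquad \zeta(t,y)=\int_0^y\frac{g(y)}{g(z)}\,w(t,z)\,dz.$$
As $m$ is increasing, $g(y)/g(z)=\exp(-\int_z^ym)\le g(y-z)/g(0)$ for $0\le z\le y$. By (6) and the exponential decay of $g$, the even function $\zeta$ satisfies $|\zeta|\lesssim W$. By (5), $|\langle\zeta,g\rangle|\lesssim(1+t)^{-1}$.

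The function $h=\langle\psi,g\rangle$ solves $h'+kh=b$, so $|h|\lesssim(1+t)^{-1}$. Hence $\kappa=h-\langle\zeta,g\rangle$ satisfies $|\kappa|\lesssim(1+t)^{-1}=W(t,0)$. By (6), $|\kappa g|\lesssim W$. This completes Step 1.

*Step 2: derivatives.* Let $p\in C^2([0,T]\times\mathbb R)$ satisfy $|\Box p|\lesssim\rho^{-2}W+Y$, with $|\partial_\pm p|\lesssim\rho^{-2}$ at $t=0$. We claim that
$$|p_t|+|p_y|+|yp_t+\rho p_y|\lesssim W.\tag{9}$$
By reflection it suffices to treat $y\ge0$. By (7), Lemma 3 and (5),
$$|\partial_+p|\lesssim\rho^{-1/2}\tau_+^{-1}\le W/\rho.$$
The same bound for $p(t,-y)$ gives $|\partial_-p(t,0)|\lesssim(1+t)^{-1}$. So $\partial_-p=O(\tau_-^{-1})$ at the foot of every outgoing ray, and (7) and Lemma 3 give $|\partial_-p|\lesssim\tau_-^{-1}\lesssim W$. Finally, $yp_t+\rho p_y=y\,\partial_+p+(\rho-y)p_y$ with $0<\rho-y\le1$. This proves (9).

By Step 1, (9) applies to $p=\psi$, and gives $|V|\lesssim W$. It then applies to $p=\psi_y$, because $\Box\psi_y=U\psi_y+U'\psi+G_y$. Since $P_y=(y\psi_{ty}+\rho\psi_{yy})+\psi_t+(y/\rho)\psi_y$, we get $|V_y|\lesssim W$. ∎

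## 4. The nonlinear estimate

Proposition 6 controls $V_y$, but $G_y$ contains $V_{yy}$. We recover this derivative by interpolating with a crude energy bound. The factor $\tau_+^{1/4}$ in $Y$ leaves room for the loss.

We use two standard Gagliardo–Nirenberg–Moser inequalities [Ta, Ch. 13] on intervals $J$ of length one:
$$\|F'\|_{L^\infty(J)}\lesssim\|F\|_{L^\infty(J)}^{11/12}\,\|F\|_{C^{12}(J)}^{1/12},\tag{10}$$
$$\|\partial^{i_1}F\cdots\partial^{i_l}F\|_{L^2(J)}\lesssim_l\|F\|_{L^\infty(J)}^{l-1}\,\|F\|_{H^{13}(J)}\qquad(i_1+\dots+i_l\le13).\tag{11}$$
In (11), $F$ may be vector-valued, with any component in each factor.

We also use one energy identity. If $\chi_{tt}+\mathcal L\chi=A\chi_{ty}+B\chi_{yy}+R$, integration by parts gives
$$\begin{gathered}E[\chi]:=\int\big(\chi_t^2+(1+B)\chi_y^2-U\chi^2\big)\,dy,\\ \frac{d}{dt}E[\chi]=\int\big(2R\chi_t-A_y\chi_t^2-2B_y\chi_t\chi_y+B_t\chi_y^2\big)\,dy.\end{gathered}\tag{12}$$
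A solution of (2) satisfies $|Z_t|\lesssim|Z|+|Z_y|$, so Lemma 1(1) gives
$$|A|+|B|+|A_y|+|B_y|+|B_t|\lesssim\rho^{-1}(|Z|+|Z_y|).\tag{13}$$

**Proposition 7.** *Let $\varepsilon$ be sufficiently small. Let $\psi$ solve (2) on $[0,T]$, with $\|Z(0)\|_{H^{14}}\le\varepsilon$ and $|V|+|V_y|\le\varepsilon W$. Then*
$$|G|\lesssim\varepsilon^2(1+t)^{-2},\qquad |G|+|G_y|\lesssim\varepsilon^2Y.$$

*Proof.* Lemma 1(2) gives
$$|G|\lesssim\varepsilon^2\rho^{-2}W^2,\qquad |G_y|\lesssim\varepsilon\rho^{-2}W\,(\varepsilon W+|V_{yy}|).$$
By (5) and the definition of $Y$, it suffices to prove
$$|V_{yy}|\lesssim\varepsilon W\tau_+^{1/4}.\tag{14}$$

*Low norm.* We have $|\Box\psi|\lesssim\varepsilon\rho^{-2}W\lesssim\varepsilon\rho^{-1}(1+t)^{-1}$. The free energy inequality gives $\|\psi_t\|_2+\|\psi_y\|_2\lesssim\varepsilon\log(2+t)$. Integrating $\psi_t$ in time, we get $\|Z\|_2\lesssim\varepsilon(1+t)^{3/2}$.

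*High norm.* Let $X(t)=\|Z(t)\|_{H^{14}}$. Apply (12) to $\chi=\mathcal L^7\psi$, for which $R=\mathcal L^7G-A\chi_{ty}-B\chi_{yy}$. The terms containing $\partial_y^{15}Z$ cancel. By Lemma 1(1), $R$ is a finite sum of terms
$$\rho^{-1}c\ \partial_y^{j_1}Z\cdots\partial_y^{j_l}Z,\qquad l\ge2,\quad \max j_i\le14,\quad \textstyle\sum j_i\le15.$$
Each product has the form in (11) with $F=(Z,Z_y)$. The weights are comparable to constants on unit intervals, and $|F|/\rho\lesssim\varepsilon/(1+t)$ by (5). Therefore
$$\|R\|_{L^2(J)}\lesssim\frac{\varepsilon}{1+t}\|Z\|_{H^{14}(J)}.$$
Square and sum over $J=[j,j+1]$, $j\in\mathbb Z$. With (12) and (13), this gives $|\frac d{dt}E[\chi]|\lesssim\varepsilon X^2/(1+t)$.

The operator $\mathcal L^7+\partial_y^{14}$ has order at most $12$, and its coefficients are bounded with all their derivatives. So $X^2\lesssim|E[\chi]|+\|Z\|_{H^{13}}^2$. By interpolation, the last norm can be replaced by $\|Z\|_2$. Thus
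$$X(t)^2\lesssim\varepsilon^2(1+t)^3+\varepsilon\int_0^t\frac{X(t')^2}{1+t'}\,dt'.$$
Divide by $(1+t)^3$, take the supremum over $[0,T]$, and absorb the last term. We obtain $X\lesssim\varepsilon(1+t)^{3/2}$.

*Interpolation.* By Sobolev embedding and (5),
$$|\partial_y^jV|\lesssim\varepsilon\rho\,(1+t)^{3/2}\le\varepsilon W\tau_+^3\qquad(j\le13).$$
Now (10), with $F=V_y$ and $J=[y,y+1]$, gives (14). ∎

## 5. Proof of the theorem

### Existence and decay

If $f=0$, take $a=0$. Otherwise let $\delta=\|f\|\le\delta_0$. We parametrize $a$ by
$$\beta=b(0)=ka+\langle f_1+kf_0,g\rangle\in[-\delta,\delta].$$
Then $|a|\lesssim\delta$. So there is an absolute $C_1\ge1$ such that, at $t=0$,
$$\|Z\|_{H^{14}}\le C_1\delta,\qquad |Z|+|Z_y|\le C_1\delta\rho^{-2},\qquad |V|+|V_y|\le C_1\delta W.$$
We may assume $C_0\ge1$. Put $\varepsilon=2C_0C_1\delta$.

**Claim.** *If $T<T^*$ and $|b|\le\delta/(1+t)$ on $[0,T]$, then $|V|+|V_y|\le\varepsilon W$ on $[0,T]\times\mathbb R$.*

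Let $M(T')$ be the supremum of $(|V|+|V_y|)/W$ over $[0,T']\times\mathbb R$. By (3), this quotient tends to zero as $|y|\to\infty$, uniformly for $t\le T$. So $M$ is continuous, and $M(0)\le\varepsilon/2$.

Suppose that $T'\le T$ and $M(T')\le\varepsilon$. For small $\delta_0$, Proposition 7 gives $|G|+|G_y|\le C\varepsilon^2Y\le C_1\delta Y$ up to time $T'$. Proposition 6 with $\mu=C_1\delta$ then gives $M(T')\le\varepsilon/2$. The claim follows by continuity.

Now let $\xi=(1+t)b$. Equation (2) gives $b'=kb+\langle G,g\rangle$, so
$$\xi'=\Big(k+\frac1{1+t}\Big)\xi+(1+t)\langle G,g\rangle.$$
As long as $|\xi|\le\delta$, the last term is $O(\delta^2)$, by the Claim and Proposition 7. So at the first time at which $|\xi|=\delta$, if there is one, $\xi\xi'>0$.

Let $\mathcal O_\pm$ be the set of $\beta\in[-\delta,\delta]$ for which this first time exists in $[0,T^*)$ and $\xi=\pm\delta$ there. These sets are disjoint, and $\pm\delta\in\mathcal O_\pm$.

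They are also relatively open. If $\beta\in\mathcal O_+$, there is $T<T^*$ with $\xi>-\delta$ on $[0,T]$ and $\xi(T)>\delta$. These conditions persist for nearby $\beta$, and they imply membership in $\mathcal O_+$. The same argument applies to $\mathcal O_-$.

Since $[-\delta,\delta]$ is connected, some $\beta$ lies in neither set. Let $a(f)$ be the corresponding value of $a$. Then $|\xi|<\delta$ on $[0,T^*)$, and the Claim gives
$$|Z|+|Z_y|\le\varepsilon W\le\varepsilon\quad\text{on }[0,T^*)\times\mathbb R.$$
Hence $T^*=\infty$, and $|\phi|=\rho^{-1/2}|\psi|\le\varepsilon(\tau_-\tau_+)^{-1/2}$. This proves (a).

### Lipschitz dependence and uniqueness

Let $\psi$ and $\tilde\psi$ be global solutions with data $(f_0+ag,f_1)$ and $(\tilde f_0+\tilde ag,\tilde f_1)$. Assume only that both satisfy $|Z|+|Z_y|\le\varepsilon_1$, where $\varepsilon_1$ is a small absolute constant. We show that
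$$|a-\tilde a|\lesssim\|f-\tilde f\|_{H^1\times L^2}.\tag{15}$$
This proves (b) and (c), once $\delta_0$ is so small that $2C_0C_1\delta_0\le\varepsilon_1$.

Put $d=\psi-\tilde\psi$, and set
$$\Delta(t)=\|Z(t)-\tilde Z(t)\|_2,\qquad \Delta_*=\sup_{t\ge0}e^{-kt/2}\Delta(t).$$
By Lemma 1(1), $|\Box d|\lesssim\rho^{-1}\in L^2$. So $\Delta$ grows at most quadratically, and $\Delta_*<\infty$. With $A,B$ evaluated on $\psi$, the same lemma gives
$$d_{tt}+\mathcal Ld=Ad_{ty}+Bd_{yy}+R,\qquad \|R\|_2\lesssim\varepsilon_1\Delta.$$

Now let $h=\langle d,g\rangle$ and $b=h'+kh$. Pair the equation with $g$, integrate by parts in the $A$ and $B$ terms, and use (13). This gives $|b'-kb|\lesssim\varepsilon_1\Delta$. Since $b$ is bounded, we can integrate from $t=\infty$:
$$|b(t)|\lesssim\varepsilon_1\int_t^\infty e^{k(t-t')}\Delta(t')\,dt'\lesssim\varepsilon_1\Delta_*e^{kt/2}.\tag{16}$$

Let $\Lambda=\Delta(0)+\sqrt{\varepsilon_1}\,\Delta_*$. From $h'+kh=b$ we get $|h|\lesssim\Lambda e^{kt/2}$. From (12) and (13) we get $|E[d]|\lesssim\Lambda^2e^{kt}$. By (4),
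$$\|d_t\|_2^2\le E[d]+k^2h^2+C\varepsilon_1\Delta^2\lesssim\Lambda^2e^{kt}.$$
Integration in time gives $\|d\|_2\lesssim\Lambda e^{kt/2}$. Then $\|d_y\|_2^2\le2E[d]+3\|d\|_2^2\lesssim\Lambda^2e^{kt}$.

Thus $\Delta_*\lesssim\Delta(0)+\sqrt{\varepsilon_1}\,\Delta_*$, and so $\Delta_*\lesssim\Delta(0)$ for small $\varepsilon_1$. At $t=0$, (16) now reads
$$\big|k(a-\tilde a)+\langle f_1-\tilde f_1+k(f_0-\tilde f_0),\,g\rangle\big|\lesssim\varepsilon_1\big(|a-\tilde a|+\|f-\tilde f\|_{H^1\times L^2}\big).$$
Absorbing the term $\varepsilon_1|a-\tilde a|$ gives (15). The theorem is proved. ∎
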